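\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{para}[prop]{}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remarks}
\numberwithin{equation}{prop}

\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Y}{\mathfrak{Y}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dd}{\mathcal{D}^{\dag}}
\newcommand{\Dh}{\widehat{\mathcal{D}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Car}{\mathrm{Car}}
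\newcommand{\Ext}{\mathcal{E}xt}
\newcommand{\riso}{\overset{\sim}{\longrightarrow}}

\begin{document}

\title{Non-holonomic coherent $F$-$\mathcal{D}^\dag$-modules, generic slopes and a criterion for holonomicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\V$ be a complete discrete valuation ring of mixed characteristic whose residue field is perfect, and let $\X$ be a smooth formal $\V$-scheme of dimension $d\geq 1$. We decide whether a Frobenius structure forces a coherent arithmetic $\D$-module on $\X$ to be holonomic. The characteristic variety of a nonzero coherent $F$-$\Dd_{\X,\Q}$-module has dimension between $d$ and $2d-1$, and each of these values occurs on projective space. Holonomicity is therefore automatic on curves and in no higher dimension. Our non-holonomic examples have infinite length, and we explain this in general. A coherent $F$-$\Dd_{\X,\Q}$-module with full support has, on a dense open set, a nonzero isoclinic convergent $F$-isocrystal as a quotient. It follows that a coherent $F$-$\Dd_{\X,\Q}$-module is holonomic if and only if all its germs have finite length.
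\end{abstract}

\tableofcontents

\section*{Introduction}

Fix a complete discrete valuation ring $\V$ of mixed characteristic $(0,p)$ with perfect residue field, and a connected smooth formal $\V$-scheme $\X$ whose special fibre $X$ has dimension $d$. Berthelot's arithmetic $\D$-modules on $\X$ are the modules over the sheaf $\Dd_{\X,\Q}$ of \cite{Be96}. A Frobenius structure on such a module $\E$ is an isomorphism $\E\riso F^*\E$. By Frobenius descent (see \cite{Be00}), a coherent module with a Frobenius structure has a canonical model of finite level, and hence a characteristic variety $\Car(\E)\subset T^*X$. For $\E\neq0$ this variety has dimension at least $d$, and $\E$ is holonomic when equality holds (see \cite[5.3]{Be02}). There is thus an inclusion of abelian categories
\[
(*)\qquad F\text{-}\mathrm{Hol}(\Dd_{\X,\Q})\ \subset\ F\text{-}\mathrm{Coh}(\Dd_{\X,\Q}).
\]

It is natural to ask whether $(*)$ is an equality. In characteristic $p$, finite generation and a Frobenius structure together imply finite length, by Lyubeznik's theorem \cite[Theorem 3.2]{Ly}. For arithmetic $\D$-modules, holonomicity has been proved under further finiteness hypotheses. Caro obtained it when the dual has finite extraordinary fibres (see \cite[\S2]{Ca09}), and Caro and Tsuzuki for overcoherent modules (see \cite{CT}, and \cite{Ca16b} for a version without Frobenius). Berthelot's stability conjectures \cite[5.3.6]{Be02}, proved on projective formal schemes in \cite{Ca11b}, take holonomicity as a hypothesis. For $d\geq2$, we know of no earlier proof that $(*)$ is an equality and no earlier example showing that it is not. On curves the theory is much further developed (see for instance \cite{Ab}), and we claim no novelty for the equality in that case.

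In this paper we show that $(*)$ is strict on the projective space of every dimension $d\geq2$. The simplest example is the following. If $\varepsilon\in\Q_p$ is not a square, then on the formal projective plane the module
\[
(**)\qquad \Dd_{\X,\Q}\big/\,\Dd_{\X,\Q}\big((t_1\partial_1)^2-\varepsilon\,(t_2\partial_2)^2\big)
\]
has a Frobenius structure, and its characteristic variety has dimension $3$. The reason is that $\Dd_{\X,\Q}$ contains all locally analytic functions on $\Z_p^2$ of the operators $t_1\partial_1,t_2\partial_2$. An anisotropic form is invertible away from the origin, and pulling back by Frobenius merely rescales a neighbourhood of the origin. More generally we construct modules of each dimension $d,\dots,2d-1$ (theorem \ref{examples}), and we prove that dimension $2d$ never occurs for $d\geq1$ (theorem \ref{upper}).

The module $(**)$ has infinite length. On the torus it has quotients which are $F$-isocrystals of arbitrarily large rank, with slopes tending to $-\infty$. Our second aim is to prove that holonomicity always fails in this way. Every coherent $F$-$\Dd_{\X,\Q}$-module with support $X$ has generically a nonzero isoclinic $F$-isocrystal as a quotient (theorem \ref{quotient}). If the generic fibre of its characteristic variety has dimension $r\geq1$, then it has generically $F$-isocrystal quotients of unbounded rank, and the smallest slope $-\mu$ of a quotient of rank $N$ satisfies
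\[
C^{-1}N^{1/r}-C\ \leq\ \mu\ \leq\ CN
\]
for a constant $C$ (theorem \ref{slopes}). We deduce that the holonomic modules are exactly the coherent $F$-$\Dd_{\X,\Q}$-modules whose germs have finite length (theorem \ref{criterion}).

\bigskip

The paper is arranged as follows. The first chapter states the results of Berthelot and Virrion that we use. It then attaches to a coherent $F$-$\Dd_{\X,\Q}$-module an inductive system of lattices. Describing a coherent module by such a system, up to denominators which depend on the level, is a method of Berthelot \cite[4.2]{Be02} developed by Caro in \cite[\S2]{Ca16a}. We need two quantitative facts: with a Frobenius structure the valuations of these denominators grow at most linearly, and the transition maps are compact at a rate governed by the characteristic variety.

In the second chapter we construct the examples and exclude dimension $2d$. The construction uses Amice's description of locally analytic functions \cite{Am}, and the projector onto the image of Frobenius which underlies Garnier's explicit Frobenius descent \cite{Ga}.

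The third chapter concerns slopes. Its first lemma is an infinite-rank form of Katz's sharp slope estimate \cite[1.5.1]{Ka}; for earlier work on slopes of Frobenius modules of infinite rank, see Wan \cite{Wa}. The passage from the generic point to an open set borrows the use of roots from Lyubeznik \cite{Ly} and Emerton--Kisin \cite{EK}. The bound $\mu\leq CN$ comes from Griffiths transversality, and is akin to the bound of Drinfeld and Kedlaya \cite{DK} on gaps between slopes. The last chapter proves the criterion for holonomicity.

\section*{Notations}

We write $k$ for the residue field of $\V$, $\pi$ for a uniformizer, and $v$ for $\pi$-adic valuations, with $v(\pi)=1$. We fix $q=p^s$ with $s\geq1$, an automorphism $\sigma$ of $\V$ lifting the $q$-th power map of $k$, and an integer $m\geq0$ with $p^m(p-1)>v(p)$. An index $\Q$ means tensor product with $\Q$. Modules are left modules.

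Throughout, $\X$ is a connected, separated, quasi-compact smooth formal $\V$-scheme. Its special fibre $X$ has dimension $d$ and generic point $\eta$. We abbreviate $\Dd_{\X,\Q}$ to $\Dd$, and write $\D_\Q$ for its subsheaf of operators of finite order. A \emph{Frobenius lifting} is a $\sigma$-linear ring endomorphism $F$ of $\OO_\X$ reducing to the $q$-th power map. Berthelot's functor $F^*$ does not require a lifting. When one is given, $F^*\E=\OO_\X\otimes_{F,\OO_\X}\E$.

An \emph{$F$-module} is a coherent $\Dd$-module $\E$ with an isomorphism $\Phi\colon\E\riso F^*\E$. Submodules, quotients and lengths of $F$-modules are taken in the abelian category of $F$-modules. An \emph{$F$-isocrystal} is an $F$-module which is coherent over $\OO_{\X,\Q}$. Its \emph{slopes} are those of $\Phi^{-1}$ at $\eta$, measured with $v$.

\section{Coherent $F$-modules and their inductive systems}

\subsection{Recollections on Frobenius descent and holonomicity}

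\begin{para}[Rings of operators]\label{rings}
The sheaf $\Dd$ is coherent, and flat on both sides over $\D_\Q$. If $\X$ is affine, a coherent $\Dd$-module is obtained from its global sections by extension of scalars (see \cite[3.3--3.6]{Be96}).

Suppose that $\X=\mathrm{Spf}\,A$ has coordinates $t_1,\dots,t_d$. The global sections of $\Dd$ are the series $\sum_{\alpha\in\N^d}a_\alpha\partial^{[\alpha]}$ with $a_\alpha\in A_\Q$ and $v(a_\alpha)\geq\delta|\alpha|-C$ for some $\delta>0$ and $C$. By induction on $|\alpha|$, such an operator is determined by its values on the monomials $t^\beta$. The global sections of $\Dh^{(m)}_\X$ are the series $\sum a_\alpha\partial^{\langle\alpha\rangle_m}$ with $a_\alpha\in A$ tending to $0$, where
\begin{equation}\label{divided}
\partial^{\langle\alpha\rangle_m}=\Big(\prod_i\lfloor\alpha_i/p^m\rfloor!\Big)\,\partial^{[\alpha]}.
\end{equation}
This ring is noetherian, and is topologically generated by $A$ and the $\partial_i^{[p^j]}$ with $j\leq m$. The graded ring of its reduction modulo $\pi$, for the order filtration, is a commutative $A/\pi A$-algebra of finite type. The same holds at every level (see \cite[2.2.3, 2.2.5, 2.4.4, 3.3]{Be96}).
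\end{para}

\begin{para}[Frobenius descent]\label{descent}
For $m'\geq m$, the functor $F^*$ is an equivalence from coherent $\Dh_\X^{(m')}$-modules to coherent $\Dh_\X^{(m'+s)}$-modules, compatible with change of level. It is also an auto-equivalence of the category of coherent $\Dd$-modules (see \cite[4.1.3, 4.2.4]{Be00}).

Consider the pairs $(\M,u)$, where $\M$ is a coherent $\Dh^{(m)}_{\X,\Q}$-module and $u\colon\M\to F^*\M$ is a linear map inducing an isomorphism $\Dh^{(m+s)}_{\X,\Q}\otimes\M\riso F^*\M$. The inductive system
\[
\M\xrightarrow{\ u\ }F^*\M\xrightarrow{F^*u}F^{2*}\M\longrightarrow\cdots
\]
has limit $\Dd\otimes\M$, and shifting the index defines a Frobenius structure on this limit. By \cite[4.5.4]{Be00}, this is an equivalence between such pairs and $F$-modules. We call $(\M,u)$ the \emph{model} of the corresponding $F$-module. Its formation is exact and commutes with restriction to open sets.
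\end{para}

\begin{para}[Isocrystals]\label{isoc}
The $\Dd$-modules which are coherent over $\OO_{\X,\Q}$ are the convergent isocrystals (see \cite[4.1.4]{Be96}). Such a module is coherent over $\Dd$ and over each $\Dh^{(m')}_{\X,\Q}$. It is unchanged by extension of scalars from $\D_\Q$ to these rings, or from one of them to a larger one, and it has locally a $\Dh^{(m)}_\X$-stable lattice which is coherent over $\OO_\X$ (see \cite[3.1]{Be90}). In particular an $F$-isocrystal $(\G,\Phi)$ is its own model, and in coordinates $\Dd/\sum_i\Dd\partial_i=\OO_{\X,\Q}$.
\end{para}

\begin{para}[Characteristic varieties]\label{car}
Let $\E$ be an $F$-module. Choose a coherent $p$-torsion-free $\Dh^{(m)}_\X$-lattice in its model, and a good filtration on the reduction of this lattice modulo $\pi$. The support of the associated graded module is $\Car(\E)$. It is a closed conic subset of the cotangent bundle of level $m$, which is homeomorphic to $T^*X$. Put $\dim\E=\dim\Car(\E)$. If $\E\neq0$ then $\dim\E\geq d$, and $\E$ is \emph{holonomic} if $\E=0$ or $\dim\E=d$. Holonomic $F$-modules are stable under subquotients and extensions. They have an effective characteristic cycle, which is additive, commutes with restriction to open sets, and vanishes only for the zero module (see \cite[5.2, 5.3.4, 5.4]{Be02}).

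When $\E$ has support $X$, we write $r(\E)$ for the dimension of the fibre of $\Car(\E)$ over $\eta$. If $r(\E)=0$, then $\E$ is holonomic on a dense open set.
\end{para}

\begin{para}[Duality]\label{virrion}
For a nonzero $F$-module $\E$, Virrion proved that $\Ext^i_{\Dd}(\E,\Dd)=0$ for $i>d$, and that
\begin{equation}\label{grade}
2d-\dim\E=\min\{i\mid\Ext^i_{\Dd}(\E,\Dd)\neq0\}.
\end{equation}
Moreover $\E^*:=\Ext^d_{\Dd}(\E,\Dd)\otimes\omega_\X^{-1}$ is a holonomic $F$-module, and biduality is compatible with Frobenius (see \cite[II.3, III.2--III.4]{Vi}, and also \cite{Ca11a}). Dualizing the truncation map from the dual complex of $\E$ to $\E^*$ gives a natural map $\E^{**}\to\E$, which is bijective when $\E$ is holonomic. By naturality, its image $\E^{\mathrm{hol}}$ is the largest holonomic $F$-submodule of $\E$. The formation of $\E^{\mathrm{hol}}$ commutes with restriction to open sets.
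\end{para}

\begin{para}[The Berthelot--Kashiwara theorem]\label{kashiwara}
Let $i\colon\Y\to\X$ be a closed immersion of smooth formal schemes. Then $i_+$ is an equivalence between coherent $\Dd_{\Y,\Q}$-modules and coherent $\Dd$-modules supported on $\Y$. It commutes with Frobenius and preserves holonomicity. See \cite[5.3.3]{Be02}; a complete proof of the equivalence is in \cite[Appendix A]{Ca16a}.
\end{para}

\subsection{Two estimates on the inductive system of lattices}

\begin{para}[Local setting]\label{setting}
Suppose that $\X=\mathrm{Spf}\,A$ has coordinates $t_1,\dots,t_d$ and a Frobenius lifting $F$. The ring $A$ is free over $F(A)$, with basis the $t^\beta$ for $0\leq\beta_i<q$. Put $R_n=\Gamma(\X,\Dh_\X^{(m+ns)})$.

Let $\E$ be an $F$-module with model $(\M,u)$. Choose a finitely generated $R_0$-submodule $M$ of $\Gamma(\X,\M)$ with $M_\Q=\Gamma(\X,\M)$, and generators $e_1,\dots,e_g$ of $M$. Then $M_n:=F^{n*}M$ is a finitely generated $p$-torsion-free $R_n$-module. After multiplying $\Phi$ by a power of $p$, we can and do assume that $u(M)\subset M_1$. This does not change the $F$-submodules, and it translates all slopes by a constant. Let $u_n\colon M\to M_n$ be the composite of the first $n$ transition maps. We have
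\[
E:=\Gamma(\X,\E)=\varinjlim_n M_{n,\Q}.
\]

Let $B$ be the $\pi$-adic completion of $A_{(\pi)}$. It is a complete discrete valuation ring, to which $F$ extends isometrically. Let $\widetilde M_n$ be the $\pi$-adic completion of $(M_n)_{(\pi)}$, and $\widetilde M=\widetilde M_0$. Then $\widetilde M_n=F^{n*}\widetilde M$ is a complete torsion-free $B$-module on which $R_n$ acts. These modules, and the maps induced by the $u_n$, are unchanged when $\X$ is replaced by a nonempty affine open subset. By \ref{descent} and \ref{car}, $\widetilde M\neq0$ if and only if $\E$ has support $X$. In that case $\widetilde M$ has finite rank if and only if $r(\E)=0$.
\end{para}

\begin{para}[Minors]\label{minors}
Let $f\colon L\to L'$ be a linear map of complete torsion-free $B$-modules. For $N\geq0$ put
\[
h_N(f)=\inf\ v\big(\det(\psi_i(f(y_j)))_{1\leq i,j\leq N}\big)\ \in\ \N\cup\{\infty\},
\]
where $y_j\in L$ and $\psi_i\in\mathrm{Hom}_B(L',B)$. Lifting a basis of $L/\pi L$ gives a topological basis of $L$. In topological bases, $h_N(f)$ is the smallest valuation of an $N\times N$ minor of the matrix of $f$. The Cauchy--Binet formula gives $h_N(f'f)\geq h_N(f')+h_N(f)$.

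We apply this to $u_n\colon\widetilde M\to\widetilde M_n$. If $U$ is the matrix of $u$ in a topological basis of $\widetilde M$ and its pull-back, then $u_n$ has matrix $U_n=F^{n-1}(U)\cdots F(U)U$. Hence
\begin{equation}\label{superadd}
h_N(F^{j*}u_n)=h_N(u_n),\qquad h_N(u_{n+n'})\geq h_N(u_n)+h_N(u_{n'}).
\end{equation}
\end{para}

\begin{lemm}[Linear growth of denominators]\label{linear}
There is an integer $c\geq0$ such that $\pi^{cn}M_n\subset R_n\cdot u_n(M)$ for all $n\geq0$.
\end{lemm}

\begin{proof}
Since $u(M)$ generates $M_{1,\Q}$ over $R_{1,\Q}$, there is $c$ with $\pi^cM_1\subset R_1\cdot u(M)$. Let $L$ be the $R_{n+1}$-submodule of $M_{n+1}=F^{n*}M_1$ generated by $(F^{n*}u)(M_n)=F^{n*}(u(M))$. By Frobenius descent, $L=F^{n*}L'$ for an $R_1$-submodule $L'$ of $M_1$. As $F$ is faithfully flat, $L'$ contains $u(M)$, hence $\pi^cM_1$. Thus $L\supset\pi^cM_{n+1}$. Since $F^{n*}u$ is $R_n$-linear, the lemma follows by induction on $n$.
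\end{proof}

\begin{lemm}[Compactness]\label{compact}
\begin{enumerate}
\item For every $b\geq0$, the image of $u(M)$ in $M_1/\pi^bM_1$ is a finitely generated $A$-module.
\item There is a topological basis of $\widetilde M$ in which, for every $b$, all but finitely many entries of $U$ are divisible by $\pi^b$. Moreover $h_N(u)/N\to\infty$ as $N\to\infty$.
\item If $\E$ has support $X$ and $r=r(\E)\geq1$, there is $C>0$ such that $h_N(u)\geq C^{-1}N^{1+1/r}-CN$ for all $N$.
\end{enumerate}
\end{lemm}

\begin{proof}
1) By \eqref{divided}, $\partial^{\langle\alpha\rangle_m}$ is $\partial^{\langle\alpha\rangle_{m+s}}$ times an integer of $p$-adic valuation at least $\sum_i\lfloor\alpha_i/p^{m+1}\rfloor$. Therefore
\begin{equation}\label{decay}
u(\partial^{\langle\alpha\rangle_m}e_j)\in\pi^bM_1\quad\text{whenever }|\alpha|\geq p^{m+1}(b+d).
\end{equation}
The elements $\partial^{\langle\alpha\rangle_m}e_j$ generate $M/\pi^bM$ over $A$, which proves the first assertion.

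2) The second assertion is clear if $\widetilde M$ has finite rank, so assume $r\geq1$. Filter the $k(X)$-vector space $\widetilde M/\pi\widetilde M$ by the spans of the $\partial^{\langle\alpha\rangle_m}e_j$ with $|\alpha|\leq i$. The associated graded module has Krull dimension $r$, so the $i$-th step has dimension $O((i+1)^r)$. Extract a basis from these elements, ordered by increasing $|\alpha|$, and view it as a topological basis of $\widetilde M$. Its $\nu$-th member has $|\alpha|+1$ at least a positive constant times $\nu^{1/r}$. By \eqref{decay}, the $\nu$-th column of $U$ has valuation at least $C_1^{-1}\nu^{1/r}-C_1$ for some $C_1>0$. Each column tends to $0$, so only finitely many entries are nonzero modulo $\pi^b$. An $N\times N$ minor uses $N$ distinct columns, and summing their bounds gives the third assertion. This also completes the second.
\end{proof}

\section{The dimension of a coherent $F$-module}

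In this chapter $d\geq1$.

\subsection{Frobenius structures on systems of Euler operators}

\begin{para}\label{euler}
We treat two situations together.
\begin{enumerate}
\item $\X$ is affine with coordinates $t_1,\dots,t_d$, and $F$ is the unique Frobenius lifting with $F(t_i)=t_i^q$.
\item $\X$ is the formal projective space with affine coordinates $t_1,\dots,t_d$, and $F$ raises the homogeneous coordinates to the $q$-th power.
\end{enumerate}
In both cases the $\theta_i=t_i\partial_i$ are commuting global vector fields. They define a homomorphism from $S=\Q_p[z_1,\dots,z_d]$ to $\Gamma(\X,\Dd)$, with $z_i\mapsto\theta_i$. For a homogeneous ideal $I\subset S$, put
\[
\E_I=\Dd\otimes_SS/I=\Dd/\Dd I.
\]
We say that $I$ is \emph{anisotropic} if it has no zero in $\Q_p^d\setminus\{0\}$.

Each standard chart of projective space is in the first situation, and its Euler fields are obtained from the $\theta_i$ by a matrix in $\mathrm{GL}_d(\Z)$. Such a change of variables preserves homogeneity, anisotropy and regular sequences. Local assertions can therefore be checked in the first situation.

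For a section $y$ of any $\Dd$-module we have $\theta_i(1\otimes y)=q\,(1\otimes\theta_iy)$ in its Frobenius pull-back. Define $\gamma\colon\Dd\to F^*\Dd$ by $\gamma(Q)=Q\cdot(1\otimes1)$. For homogeneous $P\in S$ we obtain
\begin{equation}\label{scaling}
\gamma(P(\theta))=q^{\deg P}\,(1\otimes P(\theta)).
\end{equation}
Hence $\gamma$ induces a $\Dd$-linear map $\Phi_I\colon\E_I\to F^*\E_I$.
\end{para}

\begin{lemm}\label{calculus}
In the first situation of \ref{euler}, the map $P\mapsto P(\theta)$ extends to a ring homomorphism $f\mapsto f(\theta)$ from the locally analytic functions $\Z_p^d\to\Q_p$ to $\Gamma(\X,\Dd)$, such that $f(\theta)(t^\beta)=f(\beta)t^\beta$ for all $\beta\in\N^d$.
\end{lemm}

\begin{proof}
By Amice's theorem (see \cite{Am}, and \cite[III.1.3.9]{La} for several variables), the Mahler expansion $f=\sum c_\alpha\binom z\alpha$ of a locally analytic function satisfies $v(c_\alpha)\geq\delta|\alpha|-C$ for some $\delta>0$ and $C$. So $f(\theta):=\sum c_\alpha t^\alpha\partial^{[\alpha]}$ is a section of $\Dd$, and it sends $t^\beta$ to $f(\beta)t^\beta$. The remaining assertions follow because an operator is determined by its values on monomials.
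\end{proof}

\begin{prop}\label{frobstructure}
If $I$ is anisotropic, then $\Phi_I$ is an isomorphism. Thus $(\E_I,\Phi_I)$ is an $F$-module.
\end{prop}

\begin{proof}
We may assume that we are in the first situation of \ref{euler}. Let $P_1,\dots,P_l$ be homogeneous generators of $I$.

1) \emph{The map $\gamma$ is surjective.} Its image is a coherent submodule of $F^*\Dd$. By \ref{descent} it equals $F^*\mathcal J$ for a left ideal $\mathcal J$. It contains $1\otimes1$, so $1\in\mathcal J$ by faithful flatness.

The left action of $\Dd$ on $F^*\Dd$ commutes with right multiplication. With \eqref{scaling}, this gives
\[
\gamma(\Dd I)=\sum_j\gamma(\Dd)P_j(\theta)=F^*(\Dd I).
\]
It remains to show that $\ker\gamma\subset\Dd I$. Since $\ker\gamma$ is coherent, we may check this on global sections.

2) Let $\chi$ be the characteristic function of $q\Z_p^d$, and let $Q$ be a global section of $\ker\gamma$. For $\beta\in\N^d$, apply $F^*$ to the $\Dd$-linear map $\Dd\to\OO_{\X,\Q}$ sending $1$ to $t^\beta$. We get a $\Dd$-linear map $F^*\Dd\to\OO_{\X,\Q}$ sending $1\otimes1$ to $t^{q\beta}$. Hence $Q(t^{q\beta})=0$. The operator $Q\chi(\theta)$ therefore kills all monomials, so it is zero. Thus $Q=Q(1-\chi(\theta))$.

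3) As $I$ is anisotropic, the compact set $\Z_p^d\setminus q\Z_p^d$ is a finite disjoint union of open compact sets, on each of which some $P_j$ has no zero. On such a set $1/P_j$ is locally analytic. Hence $1-\chi=\sum f_jP_j$ with locally analytic functions $f_j$. By \ref{calculus} and step 2), $Q=\sum Qf_j(\theta)P_j(\theta)$ lies in $\Dd I$.
\end{proof}

\subsection{Non-holonomic examples}

We remain in the situations of \ref{euler}.

\begin{lemm}\label{koszul}
Suppose that $I$ is generated by a regular sequence $P_1,\dots,P_l$ of homogeneous elements of positive degree. Then $\mathrm{Tor}_i^S(\Dd,S/I)=0$ for $i>0$, and $\Ext^i_{\Dd}(\E_I,\Dd)=0$ for $i\neq l$. The sheaves $\E_I$ and $\Ext^l_{\Dd}(\E_I,\Dd)$ have support $X$.
\end{lemm}

\begin{proof}
Locally $\mathrm{gr}\,\D_\Q=\OO_{\X,\Q}[\xi_1,\dots,\xi_d]$, and the symbol of $P_j(\theta)$ is $P_j(t_1\xi_1,\dots,t_d\xi_d)$. The ring $\Q_p[t,\xi]$ is free over $\Q_p[t_1\xi_1,\dots,t_d\xi_d]$, and $\OO_{\X,\Q}$ is flat over $\Q_p[t]$. So the Koszul complex of these symbols has no higher homology. The same then holds for the two Koszul complexes of $\D_\Q$ defined by right and by left multiplication by the $P_j(\theta)$. By flatness it holds for $\Dd$ as well.

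The first of these two complexes is thus a finite free resolution of $\E_I$, and the second is its dual up to a shift by $l$. This proves the vanishing statements. The map $Q\mapsto Q(1)$ is a surjection $\E_I\to\OO_{\X,\Q}$, so the resolution is exact at no stalk. Its dual is then exact at no stalk either.
\end{proof}

\begin{theo}\label{examples}
Let $0\leq r\leq d-1$. Let $\mathrm{Nm}(z_1,\dots,z_{r+1})$ be the norm form, in some basis, of a field extension of $\Q_p$ of degree $r+1$. Put $I=(\mathrm{Nm},z_{r+2},\dots,z_d)$ and $\mathfrak n=(z_1,\dots,z_d)$.
\begin{enumerate}
\item $\E_I$ is an $F$-module, and its restriction to every nonempty open set has dimension $d+r$.
\item Suppose $r\geq1$. Then $\E_I$ is not holonomic and has infinite length. On the open set $\U$ where all the $t_i$ are invertible, it has for each $n$ a quotient which is an $F$-isocrystal of rank $\dim_{\Q_p}S/(I+\mathfrak n^{n+1})$, with slopes $0,-v(q),\dots,-nv(q)$.
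\end{enumerate}
\end{theo}

\begin{proof}
1) The ideal $I$ is anisotropic and is generated by a regular sequence of length $d-r$. Apply \ref{frobstructure}, \ref{koszul} and \eqref{grade}.

2) The ideals $I+\mathfrak n^{n+1}$ are homogeneous and anisotropic, so the $\E_{I+\mathfrak n^{n+1}}$ are quotient $F$-modules of $\E_I$. By \ref{koszul}, $\mathrm{Tor}_1^S(\Dd,S/\mathfrak n)=0$. Hence $\Dd\otimes_S-$ is exact on finite $S$-modules killed by a power of $\mathfrak n$. We obtain exact sequences
\[
0\to\E_{\mathfrak n}\otimes_{\Q_p}(S/I)_n\to\E_{I+\mathfrak n^{n+1}}\to\E_{I+\mathfrak n^n}\to0,
\]
where $(S/I)_n$ is the part of degree $n$. It is nonzero for every $n$, because $S/I$ has Krull dimension $r\geq1$. This proves that the length is infinite. On $\U$ we have $\E_{\mathfrak n}=\OO_{\U,\Q}$ by \ref{isoc}. By \eqref{scaling}, the left-hand term is there a constant isocrystal on which $\Phi$ is multiplication by $q^n$. This gives the ranks and the slopes.
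\end{proof}

\begin{rema}
For $r\geq1$, these quotients show that the fibre of $\E_I$ at any lifting of a closed point of $\U$ is infinite-dimensional. So coherent $F$-modules are not stable under extraordinary inverse image, even on the projective plane. In Berthelot's stability conjectures, holonomicity cannot be replaced by coherence.
\end{rema}

\subsection{An upper bound for the dimension}

The next proposition bounds the rank of a map from an $F$-module to a module having one lattice which is stable at all levels.

\begin{prop}\label{bounded}
In the setting of \ref{setting}, there is an integer $N_0$, depending only on $\E$, with the following property. Let $W$ be a $p$-torsion-free module over $\bigcup_nR_n$, and let $f\colon E\to W_\Q$ be $\Gamma(\X,\Dd)$-linear. Let $y_1,\dots,y_N\in E$ and $\psi_1,\dots,\psi_N\in\mathrm{Hom}_A(W,A)$. If $\Delta:=\det(\psi_i(f(y_j)))$ is nonzero, then $N\leq N_0$.
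\end{prop}

\begin{proof}
After multiplying $f$ and the $y_j$ by powers of $p$, we may assume that $f$ maps the image of $M$ into $W$, and that the $y_j$ come from $M_{n_0}$ for some $n_0$. By \ref{linear}, $\pi^{cn}f$ maps the image of $M_n$ into $W$, for every $n$. The maps $\pi^{c(n+n_0)}\psi_if$ therefore define $B$-valued linear forms on $\widetilde M_{n+n_0}$. Using them in the definition of $h_N(F^{n_0*}u_n)$, together with \eqref{superadd}, we get
\[
n\,h_N(u)\leq h_N(u_n)\leq cN(n+n_0)+v(\Delta).
\]
Letting $n\to\infty$ gives $h_N(u)\leq cN$. By \ref{compact}, this bounds $N$.
\end{proof}

\begin{theo}\label{upper}
Let $\X$ be arbitrary of dimension $d\geq1$, and let $\E$ be a nonzero $F$-module. Then $\mathcal Hom_{\Dd}(\E,\Dd)=0$ and $d\leq\dim\E\leq2d-1$.
\end{theo}

\begin{proof}
By \ref{car} and \eqref{grade}, it suffices to prove the vanishing, and we may work in the setting of \ref{setting}. Suppose that $f\colon\E\to\Dd$ is linear and that $f(y)\neq0$ for some $y\in E$. The stalks of $\D_\Q$ are domains and $\Dd$ is flat over $\D_\Q$. So left multiplication by a nonzero operator of finite order is injective on $\Dd$. Hence the elements $f(\partial_1^jy)=\partial_1^jf(y)$, for $j\in\N$, are linearly independent over $A$.

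Take $W=\bigcup_nR_n$. For every $N$, the matrix of the coefficients of the first $N$ of these elements with respect to the $\partial^{[\alpha]}$ has a nonzero $N\times N$ minor. Taking a coefficient is an $A$-linear form $W\to A$, so this contradicts \ref{bounded}.
\end{proof}

\begin{coro}\label{answer}
The dimensions of nonzero $F$-modules on the formal projective space of dimension $d$ are exactly $d,d+1,\dots,2d-1$. The same holds on every affine $\X$ with coordinates. On a curve every $F$-module is holonomic.
\end{coro}

\begin{proof}
Combine \ref{examples} and \ref{upper}.
\end{proof}

\begin{coro}
In the situations of \ref{euler}, $\E_I$ admits a Frobenius structure if and only if $I$ is anisotropic.
\end{coro}

\begin{proof}
One implication is \ref{frobstructure}. If $I$ is not anisotropic, it has infinitely many distinct zeros $a_1,a_2,\dots$ in $\Z_p^d$. Restrict to the affine open set $\mathrm{Spf}\,A$ where the $t_i$ are invertible. For $a\in\Z_p^d$, the formula $\partial^{[\alpha]}t^a=\binom a\alpha t^{-\alpha}\cdot t^a$ makes the rank-one module $A\cdot t^a$ a module over every $R_n$. Let $W=\bigoplus_{i\leq N}A\cdot t^{a_i}$. There is a linear map from the sections of $\E_I$ to $W_\Q$ sending $1$ to $(t^{a_i})_i$, and it sends $P(\theta)$ to $(P(a_i)t^{a_i})_i$. By polynomial interpolation it is surjective. As $N$ is arbitrary, \ref{bounded} excludes a Frobenius structure.
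\end{proof}

\section{Quotients which are $F$-isocrystals}

\subsection{A slope estimate in infinite rank}

\begin{para}\label{lambda}
We keep the setting of \ref{setting}, and assume that $\E$ has support $X$. Apply generic freeness to the graded module of $M/\pi M$. After shrinking $\X$, this graded module is free over $A/\pi A$. Its graded pieces are then projective, so $M/\pi M$ is itself free and nonzero. The same holds for every $M_n/\pi M_n$. The lattice $M_n$ thus defines a valuation $v$ on $M_{n,\Q}$, which agrees with the one induced by $\widetilde M_n$ and satisfies $v(ay)=v(a)+v(y)$ for $a\in A_\Q$.

Put $a_n=h_1(u_n)$. This is the largest integer $a$ with $u_n(M)\subset\pi^aM_n$, and it equals $\min_jv(u_n(e_j))$. By \ref{linear} we have $a_n\leq cn$. By \eqref{superadd}, the limit
\[
\lambda=\lim_na_n/n=\sup_{n\geq1}a_n/n
\]
exists and lies in $[0,c]$. Finally, $\ell:=\sup_{N\geq0}(\lambda N-h_N(u))$ is finite by \ref{compact}, and $\ell\geq0$.
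\end{para}

\begin{lemm}\label{sharp}
For all $n\geq0$ we have $\lambda n-\ell\leq a_n\leq\lambda n$.
\end{lemm}

\begin{proof}
Only the first inequality needs proof. Take a basis as in \ref{compact}.2, indexed by a set $J$, and fix a real number $\mu<\lambda$. Extend $v$ to $B[Z]$ by $v(\sum b_iZ^i)=\min_i(v(b_i)-\mu i)$. Every minor of $ZU$, including the empty one, then has valuation at least $-\ell$.

1) For $T\geq1$, let $\mathbf S$ be the square matrix indexed by $\{0,\dots,T\}\times J$ whose block $(j+1,j)$ is $ZF^j(U)$ for $0\leq j<T$, the other blocks being zero. Let $\mathbf H=(1-\mathbf S)^{-1}$. Its block $(i,j)$ is $Z^{i-j}F^j(U_{i-j})$ for $i\geq j$, and is zero for $i<j$.

We claim that every minor of $\mathbf H$ has valuation at least $-T\ell$. Suppose first that $J$ is finite. As $\det(1-\mathbf S)=1$, Jacobi's identity shows that a minor of $\mathbf H$ is, up to sign, a minor of $1-\mathbf S$. The latter is a signed sum of minors of $\mathbf S$. A nonzero minor of $\mathbf S$ is, up to sign, a product of one minor from each of the $T$ blocks. This proves the claim for finite $J$. In general, apply this case to the finite principal submatrices of $U$. They converge uniformly to $U$, so the claim follows by passing to the limit.

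2) Since $\mu n-a_n\to-\infty$, this sequence has a maximum $\delta$. Let $n_0$ be the largest index at which it is attained. Choose an entry $(x,x')$ of $U_{n_0}$ of valuation $a_{n_0}$. For $T>n_0$, consider the minor of $\mathbf H$ with rows $(j+n_0,x)$ and columns $(j',x')$, where $0\leq j,j'\leq T-n_0$. All its entries have valuation at least $-\delta$. Equality holds on the diagonal, and the inequality is strict for $j>j'$, by the choice of $n_0$. So this minor has valuation exactly $-(T-n_0+1)\delta$.

By step 1), $(T-n_0+1)\delta\leq T\ell$. Letting $T\to\infty$ gives $\delta\leq\ell$, that is, $a_n\geq\mu n-\ell$ for all $n$. Now let $\mu$ tend to $\lambda$.
\end{proof}

\subsection{Existence of an isoclinic quotient}

\begin{theo}\label{quotient}
Let $\E$ be an $F$-module on $\X$ with support $X$. There are a dense open set $\U$ and a surjection of $F$-modules $\E|\U\to\G$, where $\G$ is a nonzero isoclinic $F$-isocrystal.
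\end{theo}

\begin{proof}
We may assume that we are in the setting of \ref{lambda}. We shall obtain a quotient of slope $-\lambda$.

1) \emph{A valuation on $E$.} An element $y\in E$ is represented by compatible elements $y_n\in M_{n,\Q}$ for $n\gg0$. Put
\[
w(y)=\liminf_{n\to\infty}\,(v(y_n)-\lambda n),\qquad E^\tau=\{y\in E\mid w(y)\geq\tau\}\quad(\tau\in\R).
\]
The value $+\infty$ is allowed. If $y$ is represented by $y_j\in M_{j,\Q}$, then $v(y_n)\geq v(y_j)+a_{n-j}$. So \ref{sharp} gives
\begin{equation}\label{wlower}
w(y)\geq v(y_j)-\lambda j-\ell.
\end{equation}
The function $w$ is ultrametric. We have $w(ay)=v(a)+w(y)$ for $a\in A_\Q$, and $w(Qy)\geq w(y)$ for $Q\in\bigcup_nR_n$. Since $\min_jv(u_n(e_j))=a_n\leq\lambda n$ for all $n$, some generator satisfies $w(e_j)\leq0$. Thus $w$ takes a finite value.

Write $\Phi(y)=\sum_\beta t^\beta\otimes y^{(\beta)}$, with $0\leq\beta_i<q$. For large $n$ we have $y_{n+1}=\sum_\beta t^\beta\otimes y_n^{(\beta)}$, so $v(y_{n+1})=\min_\beta v(y_n^{(\beta)})$. Therefore
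\begin{equation}\label{wfrob}
w(y)=\min_\beta w(y^{(\beta)})-\lambda,\qquad\Phi(E^\tau)=F^*E^{\tau+\lambda}.
\end{equation}
Put $\Lambda=E^0$. Then $\pi\Lambda=E^1$ and $\Lambda_\Q=E$. The module $\overline\Lambda=\Lambda/\pi\Lambda$ is nonzero and torsion-free over $A/\pi A$.

2) \emph{The module $\overline\Lambda$ has finite generic rank.} By \ref{compact}.1 and \eqref{wlower}, the image of $M$ in $E/E^3$ is generated over $A$ by a finite number $\rho$ of elements. Let $M_n'$ be the image of $M_n$ in $E$, and put
\[
b_n=\lfloor\lambda n\rfloor-1,\qquad H_n=(\pi^{b_n}M_n'+E^1)/E^1.
\]
The iterate $\Phi^n\colon E\riso F^{n*}E$ maps $M_n'$ onto $F^{n*}M_0'$, and $E^1$ onto $F^{n*}E^{1+\lambda n}$. Hence $H_n$ is isomorphic to the pull-back by $F^n$ of the image of $M$ in $E/E^{1+\lambda n-b_n}$. As $1+\lambda n-b_n<3$, the module $H_n$ is generated by $\rho$ elements.

If $y\in\Lambda$, then $v(y_n)\geq\lambda n-1\geq b_n$ for all large $n$. So every finitely generated submodule of $\overline\Lambda$ lies in $H_n$ for all large $n$. Over the discrete valuation ring $A_{(\pi)}$, a submodule of a module with $\rho$ generators can be generated by $\rho$ elements. The generic rank of $\overline\Lambda$ is therefore at most $\rho$.

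3) \emph{The number $\lambda$ is rational.} Elements of $\Lambda$ on which $w$ takes distinct values in $[0,1)$ are linearly independent in $\overline\Lambda$. By step 2), the finite values of $w$ form a finite nonempty subset of $\R/\Z$. By \eqref{wfrob}, this subset is stable under translation by $-\lambda$. So $h\lambda\in\Z$ for some integer $h\geq1$.

4) \emph{The module $\overline\Lambda$ is finite free on a dense open set.} For $n$ divisible by $h$, put $L_n=\overline\Lambda\cap H_n$. This is a finitely generated $A/\pi A$-module. By \eqref{wfrob}, $\pi^{-\lambda n}\Phi^n$ maps $\Lambda$ isomorphically onto $F^{n*}\Lambda$. As $F$ is flat, the induced map modulo $\pi$ identifies $L_{n+n'}$ with $F^{n*}L_{n'}$, for every $n'$ divisible by $h$.

By step 2), after replacing $h$ by a multiple we have $L_0\subset L_h$. Then $L_0\subset L_h\subset L_{2h}\subset\cdots$, the union is $\overline\Lambda$, and
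\[
L_{(j+1)h}/L_{jh}\cong F^{jh*}(L_h/L_0).
\]
The modules $L_0$ and $L_h\cong F^{h*}L_0$ have the same generic rank. We can thus choose $f\in A\setminus\pi A$ such that $(L_h/L_0)[1/f]=0$ and $L_0[1/f]$ is free over $(A/\pi A)[1/f]$. Since $F(f)\equiv f^q$ modulo $\pi$, all the displayed quotients vanish after inverting $f$. Hence $\overline\Lambda[1/f]=L_0[1/f]$ is finite free and nonzero.

5) \emph{Construction of $\G$.} Let $\U$ be the open set where $f$ is invertible. Let $\G^\circ$ be the inverse limit over $j$ of the restrictions to $\U$ of the quasi-coherent sheaves defined by the $\Lambda/\pi^j\Lambda$. By step 4), and since $\Lambda$ has no $\pi$-torsion, $\G^\circ$ is a nonzero finite free $\OO_\U$-module. As $\Lambda$ is a module over every $R_n$, the sheaf $\G^\circ$ has compatible actions of all the $\Dh_\U^{(m+ns)}$. So $\G=\G^\circ_\Q$ is a convergent isocrystal, by \ref{isoc}.

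The map $\Lambda\to\Gamma(\U,\G^\circ)$ extends to a $\Gamma(\X,\Dd)$-linear map $E\to\Gamma(\U,\G)$, hence to a $\Dd$-linear map $\E|\U\to\G$. It is surjective because the image of $\Lambda$ generates $\G^\circ$. By \eqref{wfrob},
\[
\pi^{\lceil\lambda\rceil}F^*\Lambda\subset\Phi(\Lambda)\subset F^*\Lambda.
\]
The construction of $\G^\circ$ from $\Lambda$ commutes with $F^*$, because $A$ is finite free over $F(A)$. Thus $\Phi$ induces an isomorphism $\G\riso F^*\G$ compatible with $\E|\U\to\G$. It is $\Dd$-linear since that map is surjective. Finally $\pi^{-h\lambda}\Phi^h$ maps $\G^\circ$ onto $F^{h*}\G^\circ$, so $\G$ is isoclinic of slope $-\lambda$.
\end{proof}

\subsection{Ranks and slopes of the quotients}

\begin{theo}\label{slopes}
Let $\E$ be an $F$-module on $\X$ with support $X$, and suppose that $r=r(\E)\geq1$.
\begin{enumerate}
\item For every $n$ there are a dense open set $\U$ and $F$-submodules $\E|\U=\E_0\supset\E_1\supset\dots\supset\E_n$ such that each $\E_{i-1}/\E_i$ is a nonzero isoclinic $F$-isocrystal. In particular $\E_0/\E_n$ is an $F$-isocrystal of rank at least $n$.
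\item There is $C>0$ with the following property. Let $\G$ be an $F$-isocrystal of rank $N\geq1$ which is a quotient of $\E$ on some dense open set, and let $-\mu$ be its smallest slope. Then
\[
C^{-1}N^{1/r}-C\leq\mu\leq CN.
\]
\end{enumerate}
\end{theo}

\begin{proof}
We may work in the setting of \ref{setting}. The normalization of $\Phi$ made there only affects $C$.

1) By exactness of models, the kernel of a surjection from $\E|\U$ onto an $F$-isocrystal again has a module $\widetilde M$ of infinite rank. It therefore satisfies the hypotheses of the theorem on $\U$. The first assertion follows by applying \ref{quotient} repeatedly.

2) Let $\G$ be as in the second assertion. By \ref{descent} and \ref{isoc}, there is a surjection $\widetilde M\to L$ onto a lattice $L$ in the generic fibre of $\G$ over $B_\Q$. It is compatible with the action of $R_0$, and $u$ induces $\Phi\colon L\to L_1:=F^*L$. Its pull-back $\widetilde M_1\to L_1$ is $R_1$-linear. Choose a basis $f_1,\dots,f_N$ of $L_1$ such that
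\[
\Phi(L)=\bigoplus_iB\,\pi^{b_i}f_i,\qquad0\leq b_1\leq\dots\leq b_N.
\]
The sum of the slopes of $\G$ is $-\sum b_i$. Since $L$ is a quotient of $\widetilde M$, we obtain $h_N(u)\leq\sum b_i\leq N\mu$. With \ref{compact}.3, this gives the lower bound for $\mu$.

3) Choose $\kappa\geq0$ such that $\pi^\kappa\partial_i^{[p^j]}\in R_0$ for all $i$ and all $j\leq m+s$. Put $\kappa'=\kappa+c+1$, with $c$ as in \ref{linear}. These constants do not depend on $\G$. For an integer $\tau\geq0$, put
\[
\Gamma_\tau=L_1\cap\pi^{-\tau}\Phi(L)=\bigoplus_iB\,\pi^{\max(b_i-\tau,0)}f_i.
\]
As $L_1$ is stable under $R_1$ and $\Phi(L)$ under $R_0$, each $\partial_i^{[p^j]}$ with $j\leq m+s$ maps $\Gamma_\tau$ into $\Gamma_{\tau+\kappa}$.

Suppose that no $b_i$ lies in the open interval $(\tau,\tau+\kappa')$. Then $\Gamma_{\tau+\kappa}$ is contained in $\Gamma':=\Gamma_\tau+\pi^{c+1}L_1$. So $\Gamma'$ is stable under $R_1$, and it contains $\Phi(L)$. By \ref{linear} it contains the image of $\pi^cM_1$, and hence $\pi^cL_1$. But $\pi^cf_i\notin\Gamma'$ if $b_i\geq\tau+\kappa'$. Thus no $b_i$ exceeds $\tau$.

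Applying this with $\tau=0,b_1,b_2,\dots$ shows that $b_1<\kappa'$ and $b_{i+1}<b_i+\kappa'$. Hence $b_N\leq\kappa'N$. Since $\pi^{b_N}\Phi^{-1}$ maps $F^*L$ into $L$, all slopes of $\G$ are at least $-b_N$. This proves $\mu\leq\kappa'N$.
\end{proof}

\begin{rema}
The quotients in \ref{examples} have $N$ of order $n^r$ and $\mu=nv(q)$. So the exponent $1/r$ in the lower bound is optimal. When $r=1$ the two bounds have the same order. By \ref{upper}, this covers every module on a surface to which the theorem applies. For $r\geq2$ we do not determine the exact order of $\mu$ for a general module.
\end{rema}

\section{A criterion for holonomicity}

\subsection{Length of germs}

\begin{defi}
An $F$-module $\E$ has \emph{finite length at} a point $x\in X$, not necessarily closed, if there is an integer $n$ with the following property: on every open neighbourhood $\U$ of $x$, every chain of $F$-submodules of $\E|\U$ with distinct stalks at $x$ has length at most $n$.
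\end{defi}

\begin{theo}\label{criterion}
For an $F$-module $\E$ on $\X$, the following conditions are equivalent.
\begin{enumerate}
\item $\E$ is holonomic.
\item The length of $\E|\U$ is bounded independently of the open set $\U$.
\item $\E$ has finite length at every point of $X$.
\end{enumerate}
\end{theo}

\begin{proof}
If $\E$ is holonomic, then by \ref{car} the length of $\E|\U$ is at most the sum of the multiplicities of the characteristic cycle of $\E$. So $1\Rightarrow2$, and $2\Rightarrow3$ is clear.

Suppose that $\E$ is not holonomic. Then $\E'=\E/\E^{\mathrm{hol}}$ is nonzero. As holonomic modules are stable under extensions, $(\E')^{\mathrm{hol}}=0$. By \ref{virrion}, this remains true on every open set. So $\E'$ is holonomic on no open set which meets its support.

Let $y$ be the generic point of an irreducible component of this support. Replace $\X$ by a small affine neighbourhood of $y$. We may then assume that the reduced support $Y$ is smooth and connected, and that $Y\to X$ lifts to a closed immersion $i\colon\Y\to\X$ of smooth formal schemes. By \ref{kashiwara}, $\E'=i_+\E''$ for an $F$-module $\E''$ on $\Y$ with support $Y$. This module is holonomic on no dense open subset of $\Y$, so $r(\E'')\geq1$ by \ref{car}.

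Theorem \ref{slopes} gives arbitrarily long chains of $F$-submodules of $\E''$, defined on neighbourhoods of $y$, whose successive quotients have full support. Apply $i_+$ and take inverse images in $\E$. We obtain arbitrarily long chains with distinct stalks at $y$. Hence $\E$ does not have finite length at $y$, which proves $3\Rightarrow1$.
\end{proof}

\begin{rema}
The proof uses restriction to smaller and smaller open sets, and a simple $F$-module can become reducible under restriction. It therefore does not decide whether an $F$-module of finite length on $\X$ itself must be holonomic.
\end{rema}

\end{document}
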